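\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dc}{\mathrm{DC}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nt}[1]{\lVert #1\cdot\omega\rVert_{\mathbb T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
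\newcommand{\bv}{\mathbf v}

\title[Monotone operators at all couplings]{Localization at all couplings and sharp thresholds for monotone quasi-periodic operators with power-law hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quasi-periodic operators on $\Z^d$ whose potential is smooth and monotone, with one simple pole per period, are shown to be localized at every coupling and every allowed phase. For hopping of order $|k|^{-r}$, $r>d$, the only requirement on the frequency is $\sum_{k\ne0}|k|^{-2r}\nt{k}^{-2}<\infty$, and this requirement is optimal. For arbitrary Lipschitz monotone potentials we obtain dynamical localization at small coupling under an $\ell^1$ version of the condition, extending a theorem of Cao, Shi and Wang. We also show that their theorem fails when $r$ equals the Diophantine exponent and, for $d\ge3$, fails without smallness of the coupling. The proofs rest on a reduction of the Aubry dual equation to a scalar cocycle.
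\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
This paper concerns the operators
\begin{equation}\label{model}
 (H(\theta)u)(n)=f(\theta+n\cdot\om)u(n)+\eps\sum_{m\in\Z^d}\phi(n-m)u(m)
\end{equation}
on $\ell^2(\Z^d)$, $d\ge1$. The coupling $\eps\in\R$ is not assumed to be small. Put $|k|=\max_i|k_i|$ and $\jb{k}=1+|k|$, and let $\|\cdot\|_\T$ be the distance to $\Z$. The hopping obeys
\begin{equation}\label{hop}
 \phi(0)=0,\qquad \phi(-k)=\overline{\phi(k)},\qquad |\phi(k)|\le C_0\jb{k}^{-r},\qquad r>d.
\end{equation}
The potential $f:\R\to[-\infty,\infty)$ is $1$-periodic, finite on $(0,1)$, and \emph{Lipschitz monotone} with constant $L>0$:
\begin{equation}\label{mono}
 f(\theta_2)-f(\theta_1)\ge L(\theta_2-\theta_1),\qquad 0\le\theta_1<\theta_2<1.
\end{equation}
A phase $\theta$ is allowed, written $\theta\in\Theta$, if all the values $f(\theta+n\cdot\om)$ are finite.

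For an integer $s\ge1$, let $\cF_s$ be the class of potentials
\begin{equation}\label{class}
 f=-\cot\pi h,\qquad h\in C^s(\R),\quad h'>0,\quad h(\theta+1)=h(\theta)+1,\quad h(0)=0.
\end{equation}
They satisfy \eqref{mono} with $L=\inf f'>0$. The choice $h(\theta)=\theta$ is the Maryland model. The class contains every $f=-\lambda\cot\pi\theta+v(\theta)$ with $\lambda>0$, $v\in C^s(\T)$ and $f'>0$.

We always assume that $1,\om_1,\dots,\om_d$ are rationally independent, and we set
\begin{equation}\label{ak}
 a_k=\frac{\jb{k}^{-r}}{\nt{k}}\quad(k\ne0),\qquad \Sigma_\rho=\sum_{k\ne0}a_k\jb{k}^\rho\quad(\rho\ge0).
\end{equation}
Write $\om\in\dc_\tau$ if $\nt{k}\ge c\jb{k}^{-\tau}$ for some $c>0$ and all $k\ne0$. In that case the points $k\cdot\om$, $|k|\le K$, are separated on $\T$ by a multiple of $K^{-\tau}$, so $\sum_{0<|k|\le K}\nt{k}^{-1}\le CK^\tau\log 2K$. Hence
\begin{equation}\label{dcsum}
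 \om\in\dc_\tau,\quad 0\le\rho<r-\tau\quad\Longrightarrow\quad\Sigma_\rho\le C(d,r,\tau,\rho,c).
\end{equation}

\subsection{Motivation}
Cao, Shi and Wang \cite[Theorem 1.1]{CSW} proved spectral and dynamical localization for \eqref{model}, for all Lipschitz monotone $f$ and $\om\in\dc_\tau$, under two restrictions: $|\eps|$ is small and $r>\tau$. The endpoint $r=\tau$ was left open \cite[Remark 1.3]{CSW}.

Smallness is unnecessary for the Maryland model with rapidly decaying hopping in any dimension \cite{FP}. It is also unnecessary for bounded Lipschitz monotone potentials on $\Z$ with nearest-neighbor hopping, at almost every phase \cite{JK19}. One may therefore hope to remove it in general. As far as we know, however, the tangent was the only monotone potential for which localization at all couplings had been proved in dimension $d\ge2$.

\subsection{Main results}
The first theorem removes the smallness assumption for smooth potentials.

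\begin{theorem}[All couplings]\label{thm:all}
Let $d\ge1$ and $r>d$, and let $s=s(d,r)$ be the integer in \eqref{nu}. Assume \eqref{hop}, $f\in\cF_s$ and
\begin{equation}\label{l2}
 \sum_{k\ne0}a_k^2<\infty.
\end{equation}
For every $\eps\in\R$ there is a $C^1$ bijection $E_\infty:(0,1)\to\R$ with $E_\infty'\ge L$, extended periodically, such that for every $\theta\in\Theta$ the operator $H(\theta)$ has a complete orthonormal eigenbasis satisfying
\begin{equation}\label{basis}
 H(\theta)\psi_{\theta,n}=E_\infty(\theta+n\cdot\om)\psi_{\theta,n},\qquad n\in\Z^d.
\end{equation}
If $\Sigma_\rho<\infty$, there is $\Xi:\Z^d\to[0,\infty)$, independent of $\theta$, with $\sum_k\Xi(k)\jb{k}^\rho<\infty$ and
\begin{equation}\label{envelope}
 |\psi_{\theta,n}(m)|+\sup_{t\in\R}|\langle e_m,\exp(-itH(\theta))e_n\rangle|\le\Xi(m-n).
\end{equation}
In particular, all these conclusions hold if $\om\in\dc_\tau$ and $0\le\rho<r-\tau$.
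\end{theorem}

The second theorem assumes no regularity of $f$.

\begin{theorem}[Lipschitz monotone potentials]\label{thm:small}
Let $d\ge1$ and $r>d$. There are $c,C>0$, depending only on $d$ and $r$, with the following property. Assume \eqref{hop}, \eqref{mono}, $\Sigma_\rho<\infty$ and
\[
 \eta:=|\eps|C_0\Sigma_\rho/L\le c.
\]
Then there is a $1$-periodic $E_\infty:\Theta\to\R$ which satisfies \eqref{mono} on $\Theta\cap[0,1)$ and $|E_\infty-f|\le CC_0|\eps|\eta$. For every $\theta\in\Theta$ there is a complete orthonormal eigenbasis \eqref{basis}, and for all $n$ and $t$,
\begin{equation}\label{smallbounds}
 \sum_m|\psi_{\theta,n}(m)-\delta_{mn}|\jb{m-n}^\rho\le C\eta,\qquad
 \sum_m|\langle e_m,\exp(-itH(\theta))e_n\rangle|\jb{m-n}^\rho\le3.
\end{equation}
\end{theorem}

The last two theorems show which hypotheses cannot be dropped.

\begin{theorem}[The arithmetic threshold]\label{thm:sharp}
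Let $d\ge1$, $r>d$, $f(\theta)=-\cot\pi\theta$ and $\phi(k)=\jb{k}^{-r}$ for $k\ne0$. If $\sum a_k^2=\infty$, then $H(\theta)$ has no eigenvalues, for any $\eps\ne0$ and any $\theta\in\Theta$.
\end{theorem}

\begin{theorem}[Delocalization for finitely smooth potentials]\label{thm:counter}
Let $d\ge3$ and $s\ge1$. There exist $r>\tau>d$, a frequency $\om\in\dc_\tau$, a hopping satisfying \eqref{hop} and a potential $f\in\cF_s$ such that, at $\eps=1$, the continuous spectral subspace of $H(\theta)$ is nontrivial for almost every $\theta$.
\end{theorem}

\begin{remark}
By \eqref{dcsum}, Theorem \ref{thm:small} contains \cite[Theorem 1.1]{CSW}. The condition $\Sigma_\rho<\infty$ is necessary for the first sum in \eqref{smallbounds} to be $O(\eps)$. Indeed, take $f(\theta)=\theta$ on $[0,1)$, $\theta=1/2$ and $\phi(k)=\jb{k}^{-r}$. The eigenvalue equation then gives $|\psi_{\theta,0}(k)/\eps|\to a_k$ as $\eps\to0$, and Fatou's lemma applies.
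\end{remark}

\begin{remark}
Theorem \ref{thm:sharp} settles the endpoint in the negative for every $d$ and $\tau>d$. Choose $\om_1$ with continued fraction denominators $q_{n+1}\asymp q_n^\tau$. By the Borel--Cantelli lemma, $\om\in\dc_\tau$ for almost every choice of the other components. If $r=\tau$, then $a_k$ does not tend to zero.
\end{remark}

\begin{remark}
For fixed $d$ we have $s(d,r)=8r+O(1)$ as $r\to\infty$. By Theorem \ref{thm:counter}, when $d\ge3$ no smoothness independent of $r$ suffices in Theorem \ref{thm:all}, and \cite[Theorem 1.1]{CSW} is false without its smallness assumption. We do not decide whether Theorem \ref{thm:counter} holds for $d\le2$, or whether the sawtooth potential is localized at all couplings on $\Z^d$.
\end{remark}

\subsection{Related work}
The Maryland model was solved by Grempel, Fishman and Prange \cite{GFP}, Figotin and Pastur \cite{FP} and Simon \cite{Simon}. In these works a Cayley transform turns the eigenvalue problem into a first-order equation over the rotation. Jitomirskaya and Liu \cite{JL} found the complete arithmetic transition for nearest-neighbor hopping on $\Z$. We use the same transform, but for nonlinear $h$ the resulting equation has infinite order.

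For general monotone potentials on $\Z$, the nonperturbative theory is due to Jitomirskaya and Kachkovskiy \cite{JK19,Kach,JK24}. Cao \cite{Cao} extended it to exponentially decaying hopping under an explicit bound on the coupling. On $\Z^d$, small-coupling localization goes back to Bellissard, Lima and Scoppola \cite{BLS}. Meromorphy was removed by Kachkovskiy, Parnovski and Shterenberg \cite{KPS22,KPS25} and by Cao, Shi and Zhang \cite{CSZ}. Power-law hopping at small coupling was treated by Shi \cite{Shi} and by Shi and Wen \cite{SW} before \cite{CSW}.

Several tools below are borrowed. The trace in Proposition \ref{prop:rank} is the index of a pair of projections \cite{ASS}; Asch, Bourget and Joye \cite{ABJ} showed that a nonzero index forces absolutely continuous spectrum. The averaging argument for completeness is in the spirit of \cite{JK16}. The elimination in Subsection \ref{sec:lip} uses the sparse Schur estimates of \cite[Appendix A]{CSW}. Polynomial bounds like Lemma \ref{lem:power} are known \cite{SS}, and the asymptotics \eqref{cnw} are of the kind proved by Chover, Ney and Wainger \cite{CNW}.

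\subsection{Main ideas and new ingredients of the proof}\mbox{}

\smallskip\noindent\textbf{1. A scalar cocycle without small denominators.}
After the Cayley transform and Aubry duality, the eigenvalue equation is a fixed-point equation for a unitary operator on $\ell^2(\Z)$. Since $h'>0$, this operator transports in one direction only. Since $h$ has degree one, its index is one. These two facts imply that the bounded solutions form a line, which depends on the dual phase as regularly as the hopping does. The frequency then enters through a single cohomological equation.

\smallskip\noindent\textbf{2. Elimination as an a priori estimate.}
For smooth $f$, Theorem \ref{thm:all} supplies exact eigenvectors. Pairing a Schur complement with them bounds its diagonal from below. The resulting estimates involve $f$ only through $L$, so they pass to all Lipschitz monotone potentials.

\smallskip\noindent\textbf{3. Resonances that reproduce themselves.}
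If the cocycle has a large resonant harmonic, its Birkhoff sums oscillate rapidly. A high Fourier mode of $h$ converts this oscillation into a harmonic at a much longer vector. We choose $\om$ so that the new vector is again resonant, and take $h$ and $\phi$ random to prevent cancellations.

\subsection{Outline of this paper}
Section \ref{sec:prelim} introduces the dual equation, and Section \ref{sec:dual} reduces it to a scalar cocycle. Theorems \ref{thm:all} and \ref{thm:small} are proved in Section \ref{sec:loc}, Theorem \ref{thm:sharp} in Section \ref{sec:sharp}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}. The appendices contain three elementary estimates and the construction of the frequency used in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\e(t)=\exp(2\pi it)$. Inner products are linear in the second argument. We identify a function $u(x)=\sum_n\hat u(n)\e(n\cdot x)$ on $\T^d$ with the sequence $\hat u$. The hopping term in \eqref{model} is then multiplication by the real function
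\[
 p(x)=\eps\sum_k\phi(k)\e(k\cdot x).
\]
For a periodic function $V$, let $V_\theta$ be the diagonal operator with entries $V(\theta+n\cdot\om)$. Thus $H(\theta)=f_\theta+p$. For $M\ge0$ put
\[
 S_Mu(x)=\sum_{0\le m<M}u(x+m\om),\qquad S_{-M}u(x)=-S_Mu(x-M\om).
\]

\subsection{Weighted matrix norms}
For a matrix on $\Z^d$ let $[\cM]_r=\sup_{m,n}\jb{m-n}^r|\cM(m,n)|$. Since $r>d$, we have $[\cM\cM']_r\le C[\cM]_r[\cM']_r$. The functions with $[u]_r=\sup_k\jb{k}^r|\hat u(k)|<\infty$ form a Banach algebra $\cB_r$. Set
\begin{equation}\label{nu}
 \nu=r+\frac{r(r+1)}{r-d},\qquad s(d,r)=\lceil4\nu\rceil+6.
\end{equation}

\begin{lemma}\label{lem:power}
If $\|\cM\|_{\rm op}\le1$ and $[\cM]_r\le K$, then $[\cM^t]_r\le C(d,r,K)t^\nu$ for all integers $t\ge1$.
\end{lemma}

The proof is in Appendix \ref{app:est}. It follows that the spectral radius of $u\in\cB_r$ is $\|u\|_\infty$. If $u$ has no zeros, the series $1/u=c\bar u\sum_t(1-c|u|^2)^t$ therefore converges in $\cB_r$ for small $c>0$. So the spectrum of $u$ is its range, and functions holomorphic near the range act on $u$ within $\cB_r$.

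\subsection{The Cayley transform and duality}
For $f=-\cot\pi h$ and $\operatorname{Im}z\le0$, define
\[
 V=\e(h)=\frac{f-i}{f+i},\qquad W_z=\frac{z-p+i}{z-p-i}.
\]
For real $E$ we have
\[
 W_E=\e(-g_E),\qquad g_E=\tfrac12+\tfrac1\pi\arctan(E-p).
\]
Since $(1-V)f=i(1+V)$, every $u$ in the domain of $H(\theta)$ satisfies
\begin{equation}\label{cayley}
 (1-V_\theta W_z)(z-p-i)u=(1-V_\theta)(z-H(\theta))u.
\end{equation}
Conversely, if $V_\theta W_Ew=w$ and $u=w/(E-p-i)$, then
\begin{equation}\label{uw}
 2iu=(W_E-1)w=(V_\theta^{-1}-1)w.
\end{equation}
For $\theta\in\Theta$ this says that $u=(f_\theta-i)^{-1}w$. Hence, for $\theta\in\Theta$,
\begin{equation}\label{equiv}
 H(\theta)u=Eu\quad\Longleftrightarrow\quad V_\theta W_Ew=w,\qquad w=(E-p-i)u.
\end{equation}

Given $V$ on $\T$ and $W$ on $\T^d$, the dual operators on $\ell^2(\Z)$ are
\[
 \cU_x(m,n)=\hat V(n-m)W(x+n\om),\qquad x\in\T^d.
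\]
They are unitary if $|V|=|W|=1$. They satisfy $\cU_x(m+1,n+1)=\cU_{x+\om}(m,n)$ and
\begin{equation}\label{duality}
 \bigl((V_\theta W)^tw\bigr)(x)=\sum_n\cU_x^t(0,n)\,\e(n\theta)\,w(x+n\om).
\end{equation}

\section{The dual equation}\label{sec:dual}
This section uses no arithmetic condition. Let $s\ge s(d,r)$ and $V=\e(h)$, where $h-\mathrm{id}$ is periodic and $h'\ge c_0>0$. Constants depend only on $d,r,s,c_0$ and on bounds for $\|h-\mathrm{id}\|_{C^s}$ and for the indicated norms of $W$ or $g$.

\subsection{One-way propagation}

\begin{lemma}\label{lem:prop}
Let $W\in\cB_r$ and $|W|\le1$. For $t\ge1$ and $n\le c_0t/4$, put $T=t+|n|$ and $F(x)=\cU_x^t(0,n)$. Then $[F]_r\le CT^{-6}$. If $W=\e(-g)$ with $g\in\cB_r$ real, then moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the first two derivatives of $(h,g)\mapsto F$, as a map $C^s\times\cB_r\to\cB_r$, have norm at most $CT^{-2}$;
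\item if $g\in C^\sigma$ and $s\ge\sigma+4$, then $\|F\|_{C^\sigma}\le CT^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F[V,W]$. By \eqref{duality},
\[
 \hat F(k)=\int_0^1\e(-n\theta)\,(V_\theta W)^t(k,0)\,d\theta.
\]
This is a polynomial map $C(\T)\times\cB_r\to\cB_r$. Its $j$th derivative is a sum of at most $(2t)^j$ products, each containing at most $j+1$ powers of $V_\theta W$. By Lemma \ref{lem:power},
\begin{equation}\label{polyder}
 \|D^jF[V,W]\|\le Ct^{j+(j+1)\nu}\qquad\text{if } |V|\le1,\ |W|\le1,\ j\le3.
\end{equation}
We may therefore assume that $T$ is large.

Let $N=\lfloor T/\log^2T\rfloor$, and let $h_N-\mathrm{id}$ be the de la Vall\'ee Poussin mean of $h-\mathrm{id}$ of order $N$. It is linear in $h-\mathrm{id}$, has degree at most $2N$, and $\|h-h_N\|_{C^j}\le CN^{j-s}$ for $j\le2$. A trigonometric polynomial of this degree is bounded on $|\operatorname{Im}\theta|\le1/N$ by a constant times its supremum on $\R$. Applying this to $h_N''$ gives
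\[
 \operatorname{Im}h_N(\theta+i/N)=h_N'(\theta)/N+O(N^{-2})\ge c_0/(2N).
\]
Put $V_1=\e(h_N)$ and $V_2(\theta)=\exp(\pi c_0/N)V_1(\theta+i/N)$. Then $|V_2|\le1$ and $\hat V_2(j)=\exp((\pi c_0-2\pi j)/N)\hat V_1(j)$. Consequently
\begin{equation}\label{split}
 F[V,W]=\bigl(F[V,W]-F[V_1,W]\bigr)+\exp\Bigl(\frac{2\pi n-\pi c_0t}{N}\Bigr)F[V_2,W].
\end{equation}
The exponential factor is at most $\exp(-c\log^2T)$.

As maps of $h\in C^s$ into $C(\T)$, the functions $V,V_1,V_2$ have bounded derivatives of order at most two, and those of $V-V_1$ are $O(N^{-s})$. We apply \eqref{polyder} and the mean value theorem on the convex set $\{|V|\le1\}$. The derivative of order $j\le2$ of \eqref{split} with respect to $(h,g)$ is then bounded by
\[
 Ct^{j+1+(j+2)\nu}\bigl(N^{-s}+\exp(-c\log^2T)\bigr)\le CT^{(j+2)(\nu+1)-s}.
\]
By \eqref{nu}, the exponent is at most $-6$ for $j=0$ and at most $-2$ for $j\le2$.

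For (2), apply the Leibniz rule to $\cU_x^t$ in the operator norm on $\ell^2(\Z)$. This gives $\|F[V_2,W]\|_{C^\sigma}\le Ct^\sigma$ and $\|F[V,W]-F[V_1,W]\|_{C^\sigma}\le Ct^{\sigma+1}N^{-s}$. Now use \eqref{split}.
\end{proof}

\subsection{The bounded solution}
From now on $W=\e(-g)$ with $g$ real. We have $\cU_x^t(m,n)=\cU^t_{x+m\om}(0,n-m)$ and $\cU_x^{-t}=(\cU_x^t)^*$. By Lemma \ref{lem:prop}, the series
\begin{equation}\label{kernel}
 \cK_x(m,n)=\sum_{t\in\Z}\cU_x^t(m,n)
\end{equation}
converges in $\cB_r$ for fixed $m,n$, and its sum is a $C^2$ function of $(h,g)$ with bounded derivatives. Also $\sum_t|\cU_x^t(m,n)|\le C\jb{m-n}$.

Let $\Pi_j$ be the projection onto the coordinates $m\le j$, let $\Pi=\Pi_0$, and put
\[
 J_x=\cU_x^*\Pi\,\cU_x-\Pi=\cU_x^*[\Pi,\cU_x].
\]
Since $|\hat V(j)|\le C\jb{j}^{-s}$, the entries of $[\Pi,\cU_x]$ and $J_x$ are $O((1+|m|+|n|)^{-s})$. In particular these operators are trace class. The powers of $\cU_x$ act on sequences of linear growth.

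\begin{proposition}\label{prop:rank}
For every $x$ there is a sequence $\psi_x$, unique up to a unimodular factor, such that
\[
 \cK_x(m,n)=\psi_x(m)\overline{\psi_x(n)}.
\]
It satisfies $\|\psi_x\|_\infty\le C$, $\cU_x\psi_x=\psi_x$ and $\langle\psi_x,J_x\psi_x\rangle=1$. Every solution of $\cU_x\varphi=\varphi$ with $\varphi(n)=O(\jb{n})$ is a multiple of $\psi_x$.
\end{proposition}

\begin{proof}
We omit $x$. The operators $\sum_t\lambda^{|t|}\cU^t$, $0<\lambda<1$, are positive. So $\cK$ is positive semidefinite, and $|\cK(m,n)|\le\sup_j\cK(j,j)\le C$. From \eqref{kernel}, $\cU\cK=\cK$.

Let $\varphi$ be a solution of linear growth. Then $J\varphi=\cU^{-1}\Pi\varphi-\Pi\varphi$, and telescoping gives
\[
 \sum_{-T<t\le T}\cU^tJ\varphi=\varphi-\cU^{-T}(1-\Pi)\varphi-\cU^T\Pi\varphi.
\]
By Lemma \ref{lem:prop}, each coordinate of the last two terms tends to zero as $T\to\infty$. Hence
\begin{equation}\label{reproduce}
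 \varphi=\cK J\varphi.
\end{equation}
Applied to the columns of $\cK$, this yields $\cK J\cK=\cK$.

Next, $\operatorname{tr}J=\sum_jj|\hat V(j)|^2=\int_0^1h'=1$. For $t\ge1$, cyclicity of the trace gives
\[
 \operatorname{tr}(J\cU^t)=\operatorname{tr}([\Pi,\cU]\,\cU^{t-1})=t^{-1}\operatorname{tr}[\Pi,\cU^t]=0,
\]
because $[\Pi,\cU^t]$ has zero diagonal. Taking adjoints covers $t\le-1$. Thus $\sum_{m,n}J(m,n)\cK(n,m)=1$.

Write $\cK(m,n)=\langle v_m,v_n\rangle$, where the $v_m$ are uniformly bounded and span a dense subspace of a Hilbert space $\mathfrak H$. The operator $Q=\sum_{m,n}J(m,n)\,v_m\langle v_n,\cdot\,\rangle$ is trace class with trace $1$. The identity $\cK J\cK=\cK$ says that $Q$ is the identity of $\mathfrak H$. Therefore $\dim\mathfrak H=1$, which gives the factorization. The other assertions follow from $\cU\cK=\cK$, the trace identity and \eqref{reproduce}.
\end{proof}

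\subsection{The scalar cocycle}

\begin{proposition}\label{prop:cocycle}
Fix $h$ with $h(0)=0$, and a ball centered at $0$ in the real part of $\cB_r$. On this ball there is a locally Lipschitz map $g\mapsto(\gamma,b)\in\cB_r\times\cB_r$, with $\gamma$ real and $b\not\equiv0$, such that one may take
\begin{equation}\label{cocycle}
 \psi_x(m)=\e(S_m\gamma(x))\,b(x+m\om).
\end{equation}
If $g$ is constant, then $b$ is constant and $\gamma=h^{-1}(g)$.
\end{proposition}

\begin{proof}
The relations $\langle\psi_x,J_x\psi_x\rangle=1$ and $\|\psi_x\|_\infty\le C$, with the decay of $J_x$, give a finite interval $I\subset\Z$ such that
\[
 \kappa_g(x):=\sum_{m\in I}\cK_x(m,m)\ge c
\]
for all $x$ and all $g$ in the ball. The rank-one projection $\mathsf P_g(x)=\kappa_g(x)^{-1}(\cK_x(m,n))_{m,n\in I}$ is Lipschitz in $g$, uniformly in $x$. For constant $g$ it does not depend on $x$.

Choose a unit vector $v_0$ in the range of $\mathsf P_0$. For a fixed large $\ell$, the vector
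\[
 \mathsf P_g(x)\,\mathsf P_{(\ell-1)g/\ell}(x)\cdots\mathsf P_{g/\ell}(x)\,v_0
\]
never vanishes, since consecutive projections are close. Let $v(x)$ be its normalization, and set
\[
 \psi_x(m)=\kappa_g(x)^{-1/2}\sum_{n\in I}\cK_x(m,n)v_n(x).
\]
This is one of the sequences in Proposition \ref{prop:rank}. Since $\cK_x(m+1,n+1)=\cK_{x+\om}(m,n)$, we have $\psi_x(m+1)=c_g(x)\psi_{x+\om}(m)$, where $|c_g|=1$ and
\[
 c_g(x)=\kappa_g(x+\om)^{-1}\sum_{m\in I}\psi_x(m+1)\overline{\psi_{x+\om}(m)}.
\]
All these functions of $x$ belong to $\cB_r$ and are locally Lipschitz in $g$.

For constant $g$ they are constant in $x$, and $\cU\psi=\psi$ forces $c_g=\e(h^{-1}(g))$. In particular $c_0=1$. As the ball is convex, $c_g$ has a continuous logarithm in $\cB_r$: $c_g=\e(\gamma)$, with $\gamma=0$ at $g=0$. Take $b(x)=\psi_x(0)$.
\end{proof}

\section{Localization}\label{sec:loc}

\subsection{Construction of the eigenvectors}
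Assume the hypotheses of Theorem \ref{thm:all}. Since $[\partial_Eg_E]_r\le C/(1+E^2)$, the path $g_E\in\cB_r$ is Lipschitz in $\arctan E\in[-\pi/2,\pi/2]$. Its endpoints are the constants $0$ and $1$. Proposition \ref{prop:cocycle} provides $\gamma_E$ and $b_E$. Define
\[
 \vartheta(E)=\int\gamma_E,\qquad \chi_E(x)=\sum_{k\ne0}\frac{\hat\gamma_E(k)}{\e(k\cdot\om)-1}\,\e(k\cdot x),\qquad w_E=b_E\,\e(\chi_E).
\]
By \eqref{l2}, the linear map $\gamma\mapsto\chi$ is bounded from $\cB_r$ to $L^2$. The function $\chi_E$ is real and $\chi_E(x+\om)-\chi_E(x)=\gamma_E(x)-\vartheta(E)$. Therefore \eqref{cocycle} gives, for almost every $x$,
\[
 \e(m\vartheta(E))\,w_E(x+m\om)=\e(\chi_E(x))\,\psi_x(m).
\]
By \eqref{duality}, $V_{\vartheta(E)}W_Ew_E=w_E$. Let $u_E$ be the $L^2$ normalization of
\begin{equation}\label{uE}
 \frac{E-i}{E-p-i}\,b_E\,\e(\chi_E),\qquad E\in[-\infty,\infty].
\end{equation}
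The function \eqref{uE} is nonzero and Lipschitz in $\arctan E$ with values in $L^2$, hence so is $u_E$. By \eqref{equiv}, $H(\vartheta(E))u_E=Eu_E$ whenever $\vartheta(E)\in\Theta$.

\begin{lemma}\label{lem:phase}
The map $\vartheta:\R\to(0,1)$ is a $C^1$ bijection with $0<\vartheta'\le1/L$.
\end{lemma}

\begin{proof}
Let $(\theta,w)$ and $(\tilde\theta,\tilde w)$ correspond to energies $E$ and $\tilde E$. Take the inner product of the identities $V_\theta^{-1}w=W_Ew$ and $V_{\tilde\theta}^{-1}\tilde w=W_{\tilde E}\tilde w$, and subtract $\langle w,\tilde w\rangle$:
\[
 \langle w,(V_\theta V_{\tilde\theta}^{-1}-1)\tilde w\rangle=\langle w,(\e(g_E-g_{\tilde E})-1)\tilde w\rangle.
\]
As $\tilde E\to E$, we have $\tilde\theta\to\theta$ and $\tilde w\to w$ in $L^2$. Taylor expansion gives
\[
 \vartheta'(E)=\frac{\langle w,(\partial_Eg_E)w\rangle}{\langle w,(h')_\theta w\rangle}=\frac{\|u\|_2^2}{\pi\langle w,(h')_\theta w\rangle},\qquad u=\frac{w}{E-p-i}.
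\]
This is positive and continuous. By \eqref{uw}, $|\hat u(n)|=|\sin\pi h(\theta+n\cdot\om)|\,|\hat w(n)|$. Since $\pi h'=f'\sin^2\pi h\ge L\sin^2\pi h$, we get $\vartheta'\le1/L$. Finally, $\vartheta(-\infty)=h^{-1}(0)=0$ and $\vartheta(+\infty)=h^{-1}(1)=1$.
\end{proof}

\subsection{Completeness and dynamical localization}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $E_\infty=\vartheta^{-1}$ and $\psi_{\theta,n}(m)=\hat u_{E_\infty(\theta+n\cdot\om)}(m-n)$. These unit vectors satisfy \eqref{basis}. Their eigenvalues are distinct, so they are orthonormal. By Bessel's inequality,
\[
 B(\theta):=\sum_n|\psi_{\theta,n}(0)|^2\le1,\qquad\text{while}\qquad \int_0^1B=\int_0^1\sum_n|\hat u_{E_\infty(\theta)}(-n)|^2\,d\theta=1.
\]
So $B=1$ almost everywhere.

A Lipschitz path in $\ell^2$ belongs to the $\ell^2$-valued Sobolev space $H^1$. Applying the Sobolev inequality in $\arctan E$ to each coordinate gives $\sum_n\sup_E|\hat u_E(n)|^2<\infty$. Hence the series for $B$ converges uniformly, $B$ is continuous on $\Theta$, and $B=1$ on all of $\Theta$. Since $\sum_n|\psi_{\theta,n}(m)|^2=B(\theta+m\cdot\om)$, every $e_m$ lies in the closed span of the $\psi_{\theta,n}$. This proves completeness.

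Suppose that $\Sigma_\rho<\infty$. Then $a=(a_k)$ and $\jb{\cdot}^{-r}$ belong to the convolution algebra $\ell^1_\rho$ of sequences summable with weight $\jb{k}^\rho$. Since $|\hat\chi_E(k)|\le Ca_k$, expanding the exponential in \eqref{uE} gives
\[
 |\hat u_E|\le\Xi_0:=C\jb{\cdot}^{-r}*\sum_{j\ge0}\frac{(Ca)^{*j}}{j!}\in\ell^1_\rho
\]
for all $E$. The eigenfunction expansion bounds the propagator by $\sum_j\Xi_0(m-j)\Xi_0(n-j)$. This proves \eqref{envelope}.
\end{proof}

\subsection{Lipschitz monotone potentials}\label{sec:lip}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Put $\eps_1=C_0|\eps|$. We use the submultiplicative norm $\|\cM\|_{1,\rho}=\sup_n\sum_m|\cM(m,n)|\jb{m-n}^\rho$. Constants depend only on $d$ and $r$.

\emph{Smooth potentials.} Let $f\in\cF_{s(d,r)}$, and let
\[
 \Delta(\eps)=\sup_E\sum_{k\ne0}|\hat u_E(k)|\jb{k}^\rho.
\]
For $\eps$ in a compact interval we may use one ball in Proposition \ref{prop:cocycle}. Then $(\eps,E)\mapsto u_E\in\ell^1_\rho$ is continuous, including at $E=\pm\infty$. So $\Delta$ is continuous, and $\Delta(0)=0$. We show that $\Delta\le1/4$ implies $\Delta\le C\eta$. For small $c$, continuity then gives $\Delta\le C\eta$ whenever $\eta\le c$.

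Assume $\Delta\le1/4$, and fix $\theta\in\Theta$ and $E=E_\infty(\theta)$. For $j\ge1$ define
\[
 Z_j=\{n:\nt{n}\le2^{-j}\},\quad Q_j=Z_j\setminus Z_{j+1},\quad \sigma_j=\sum_{0<\nt{k}\le2^{1-j}}\jb{k}^{\rho-r},\quad \eta_j=\frac{2^j\eps_1\sigma_j}{L}.
\]
Then $Z_1=\Z^d$ and $\sum_j\eta_j\le4\eta$. For distinct $m,n\in Z_j$,
\begin{equation}\label{conv}
 \sum_{l\in Z_j\setminus\{m,n\}}\jb{m-l}^{-r}\jb{l-n}^{-r}\le2^{r+1}\sigma_j\jb{m-n}^{-r},
\end{equation}
because one of $|m-l|$ and $|l-n|$ is at least $|m-n|/2$.

Starting from $\cA_1=H(\theta)-E$ and $\cW_1=1$, we construct operators $\cA_j$ on $\ell^2(Z_j)$, equal to $f_\theta$ plus a bounded operator, and maps $\cW_j:\ell^2(Z_j)\to\ell^2(\Z^d)$ preserving the domain of $f_\theta$. With vectors extended by zero, they will satisfy
\[
 (H(\theta)-E)\cW_j=\cA_j,\qquad \|\cW_j-1\|_{1,\rho}\le C\eta,\qquad |\cA_j(m,n)|\le2\eps_1\jb{m-n}^{-r}\quad(m\ne n).
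\]
Suppose this holds up to $j$, and let $n\in Q_j$. Then
\[
 \bigl(E_\infty(\theta+n\cdot\om)-E\bigr)\langle\psi_{\theta,n},\cW_je_n\rangle=\langle\psi_{\theta,n},\cA_je_n\rangle.
\]
On the left, the first factor has modulus at least $L2^{-j-1}$ and the second at least $1/2$. The right side has modulus at most $|\cA_j(n,n)|+2\eps_1\sigma_j$. Hence $|\cA_j(n,n)|\ge L2^{-j-3}$.

A Neumann series now inverts the block $(\cA_j)_{Q_j}$, and \eqref{conv} shows that
\[
 Y_j=-(\cA_j)_{Q_j}^{-1}(\cA_j)_{Q_j,Z_{j+1}}\quad\text{satisfies}\quad |Y_j(m,n)|\le C2^j\eps_1L^{-1}\jb{m-n}^{-r}.
\]
Thus $\|Y_j\|_{1,\rho}\le C\eta_j$. Set
\[
 \cW_{j+1}=\cW_j(1+Y_j),\qquad \cA_{j+1}=(\cA_j)_{Z_{j+1}}+(\cA_j)_{Z_{j+1},Q_j}Y_j.
\]
By \eqref{conv}, the off-diagonal entries change by at most $C\eps_1\eta_j\jb{m-n}^{-r}$. Since $\sum\eta_j\le4\eta$, the induction closes.

The same elimination gives $\psi_{\theta,0}=\cW_j(\psi_{\theta,0}|_{Z_j})$ for all $j$. As $\bigcap Z_j=\{0\}$, the restrictions converge in $\ell^1_\rho$ to $\psi_{\theta,0}(0)e_0$. Hence $\sum_{k\ne0}|\psi_{\theta,0}(k)|\jb{k}^\rho\le C\eta$. The energies $E_\infty(\theta)$, $\theta\in\Theta$, are dense, so $\Delta\le C\eta$.

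Multiplying each eigenvector by a constant so that $\psi_{\theta,n}(n)>0$, we obtain the first bound in \eqref{smallbounds}. The eigenvalue equation at the site $n$ gives $|E_\infty-f|\le C\eps_1\eta$.

\emph{General potentials.} Fix $\theta_1<\theta_2$ in $\Theta\cap[0,1)$. Exhaust the union of their orbits modulo $1$ by finite sets $F_j\subset[0,1)$. On $F_j$ the difference quotients of $f(\theta)+\theta/j$ exceed $L$. These values can therefore be interpolated by a translate $f_j$ of an element of $\cF_{s(d,r)}$, with $f_j'\ge L$ and with its pole in $(\max F_j,1)$, off the two orbits.

Apply the first part to $f_j$. Along a subsequence, all the eigenvalues and eigenvectors at $\theta_1$ and $\theta_2$ converge pointwise. Since $\phi\in\ell^1$, the limits solve the eigenvalue equations for $f$. By Fatou's lemma they retain the first bound in \eqref{smallbounds}, also after normalization. The limiting eigenvalues retain \eqref{mono} on the two orbits, so the limiting eigenvectors at each phase are orthogonal.

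At most one eigenvalue of $H(\theta)$ has a unit eigenvector within distance $1/2$ of $e_0$. This defines $E_\infty(\theta)$ independently of all choices, and $E_\infty$ has the stated properties.

We finish as in \cite[Section 6.2]{CSW}. The matrix $\Psi$ with columns $\psi_{\theta,n}$ is an isometry, and $\|\Psi-1\|_{1,\rho}\le1/2$. So it is invertible on $\ell^1$, its range contains every $e_n$, and it is unitary. Finally, $\|\exp(-itH(\theta))\|_{1,\rho}\le\|\Psi\|_{1,\rho}\|\Psi^{-1}\|_{1,\rho}\le3$.
\end{proof}

\section{The arithmetic threshold}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Fourier coefficients of $g_E$.} Consider the $u\in\cB_r$ for which $\ell(u)=\lim_{|k|\to\infty}\jb{k}^r\hat u(k)$ exists. They form a closed subalgebra, and $\ell(uv)=\ell(u)v(0)+u(0)\ell(v)$. Indeed, in $\sum_l\hat u(l)\hat v(k-l)$ dominated convergence applies where $|l|\le|k|/3$ or $|k-l|\le|k|/3$, and the rest is $O(|k|^{d-2r})$. Approximating $\arctan(E-z)$ by polynomials near the range of $p$, we obtain
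\begin{equation}\label{cnw}
 \lim_{|k|\to\infty}\jb{k}^r\hat g_E(k)=-\frac{\eps}{\pi(1+(E-p(0))^2)}\ne0.
\end{equation}

\emph{A consequence of an eigenvalue.} Suppose that $E$ is an eigenvalue of $H(\theta)$, and write $g=g_E$. Here $V_\theta u=\e(\theta)u(\cdot+\om)$. By \eqref{equiv}, the function $v=W_Ew$ solves $\e(\theta)v(x+\om)=\e(g(x))v(x)$. By ergodicity we may assume $|v|=1$. For $M\ge1$ and $y\in\R^d$, put $X(x)=S_Mg(x+y)-S_Mg(x)$. Then
\[
 \e(X(x))=\frac{v(x+y+M\om)}{v(x+M\om)}\cdot\frac{v(x)}{v(x+y)},
\]
and therefore
\begin{equation}\label{rigid}
 \sup_M\|\e(X)-1\|_2\longrightarrow0\qquad(y\to0).
\end{equation}
We contradict this using
\[
 |\hat X(k)|=2|\hat g(k)|\,|\sin\pi k\cdot y|\,\frac{|\sin\pi Mk\cdot\om|}{|\sin\pi k\cdot\om|},\qquad |\e(X)-1-2\pi iX|\le2\pi^2X^2.
\]
Below, $\eta>0$ is small and fixed, and constants do not depend on it.

\emph{Case 1: $\limsup a_k>0$.} We have $\|\e(X)-1\|_2\ge2\pi|\hat X(k)|-2\pi^2\|X\|_2^2$. So it suffices to find $k$, $M$ and arbitrarily small $y$ with $|\hat X(k)|\ge c\eta$ and $\|X\|_2^2\le o(\eta)$, uniformly in these choices.

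Let $d\ge2$. There are arbitrarily long $k$ with $a_k\ge c$ and $a_l\le Ca_k$ for $0<|l|\le|k|$; if $(a_k)$ is unbounded, take record values. Put $\delta=\nt{k}$ and $M=\lfloor1/(2\delta)\rfloor$. Choose $y$ with $k\cdot y=\eta/a_k$ and $|y|=\eta/(a_k|k|)$. Then $|\hat X(k)|\ge c\eta$. For $\lambda\ge1$, the set $\{l:\nt{l}\le\lambda\delta\}$ contains $0$ and is $c|k|\lambda^{-1/r}$-separated. Also $|\hat X(l)|\le C|y||l|^{1-r}\min(M,\nt{l}^{-1})$. Since $2r-2>d$,
\[
 \|X\|_2\le C|y|\sum_{\lambda=1,2,4,\dots}(\lambda\delta)^{-1}\bigl(|k|\lambda^{-1/r}\bigr)^{1-r}\le C\eta.
\]

Let $d=1$. There are arbitrarily large continued fraction denominators $q$ with $a_q\ge c$. Take $k=q$, $M=\lfloor cq^r/2\rfloor$ and $y=\eta/q$. Again $|\hat X(q)|\ge c'\eta$. Any $q$ consecutive multiples of $\om$ are $1/(2q)$-separated on $\T$. Summing over $0<|l|<q$ and over the blocks $mq\le|l|<(m+1)q$ gives
\[
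 \|X\|_2^2\le C\eta^2+C\sum_{m\ge1}m^{-2r}\min(1,m\eta)^2=o(\eta).
\]

\emph{Case 2: $a_k\to0$.} Let $B_j=\{2^j\le|k|<2^{j+1}\}$, $m_j=\max_{B_j}a_k$ and $\mu_j=\|a\|_{\ell^{4/3}(B_j)}$. The points $k\cdot\om$, $|k|<2^{j+1}$, are $\delta$-separated, where $\delta^{-1}\le C\max_{i\le j+1}2^{ir}m_i$. Hence
\begin{equation}\label{muj}
 \mu_j\le C\sum_{i\le j+1}2^{(i-j)r}m_i.
\end{equation}
It follows that $\mu_j\to0$ and $\sum m_j^2=\infty$. For large $j_1$ choose $j_2$ with $\eta^2\le\sum_{j_1\le j\le j_2}m_j^2\le2\eta^2$. Consider $|y|\le2^{-j_1}$ and $1\le M\le C_12^{rj_2}$.

In the present case $\om\in\dc_r$. If $C_1$ is large, the averages of $\sin^2\pi k\cdot y$ and of $\sin^2\pi Mk\cdot\om$ over these parameters are bounded below for $k\in B_j$, $j_1\le j\le j_2$. So some choice has $\|X\|_2\ge c\eta$.

The Diophantine condition also gives $\#\{k\in B_j:\nt{k}\le\delta\}\le C2^{jd}\delta^{d/r}$ for all $\delta>0$. Therefore $\sum_{B_j}|\hat X(k)|\le C(M2^{-jr})^{1-d/r}$, and
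\[
 \|\hat X\|_{\ell^{4/3}(B_j)}\le C\min\bigl(\mu_j,\ 2^{j-j_1}\mu_j,\ 2^{(j_2-j)(r-d)}\bigr).
\]
By the Littlewood--Paley and Hausdorff--Young inequalities and \eqref{muj},
\[
 \|X\|_4^2\le C\sum_j\|\hat X\|_{\ell^{4/3}(B_j)}^2\le C\eta^2+o(1)\qquad(j_1\to\infty).
\]
Thus $\|\e(X)-1\|_2\ge2\pi\|X\|_2-2\pi^2\|X\|_4^2\ge c\eta$ for all large $j_1$. This contradicts \eqref{rigid}.
\end{proof}

\section{Delocalization}\label{sec:counter}
We prove Theorem \ref{thm:counter} for $d=3$, with arbitrarily large $s$ and $\tau$. The general case follows from this. Extend $\phi$ by zero outside $\Z^3$, so that the three-dimensional operator is a direct summand. If $\tau>d$, almost every extension of $\om$ to $\R^d$ is in $\dc_\tau$.

\subsection{Scales and the frequency}
Let $A$ be a large multiple of $10$, and put
\[
 \sigma=0.9A^2,\qquad\sigma'=0.09A^2,\qquad s=\sigma+4,\qquad\tau=3A^3,\qquad r=4A^3,\qquad P_j=2^{A^j}.
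\]
Constants implied by $O(\cdot)$ in an exponent are absolute. Other constants may depend on $A$, but not on $j$.

\begin{lemma}\label{lem:freq}
There are $\om\in\dc_\tau$, vectors $k_j\in\Z^3$, integers $q_j$ and numbers $\delta_j>0$ such that
\[
 k_{j+4}=k_j-P_jk_{j+1},\qquad k_j\cdot\om\equiv\delta_j\pmod1,\qquad q_j\asymp\delta_j^{-1}\asymp P_0\cdots P_{j-1},
\]
and $|k_{j+4}|=P_j^{1+O(1/A)}$ for large $j$. Write
\[
 P=P_j,\qquad q=q_j,\qquad D=P^{2/A^2},
\]
and call an integer $M$ \emph{admissible} if $M\equiv1\pmod q$ and $Pq^{0.8}\le M\le2Pq^{0.92}$. For large $j$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\nt{qn}\le D|n|/P$ for all $n\in\Z^3$;
\item $|\det(k_j,k_{j+1},k_{j+2})|\ge c|k_j||k_{j+1}||k_{j+2}|$;
\item if $0<|n|\le D^{30}$, then either $\nt{n}\ge1/D$, or $n=n_0k_j+n_1k_{j+1}+n_2k_{j+2}$ with integers $n_i$; for $n$ of the latter form, $|n_i||k_{j+i}|\le C|n|$, and $\nt{n}\ge\delta_j/2$ if $n_0\ne0$;
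\item if $M$ is admissible and $|n|\le D^{30}$, then $\nt{Mn}\ge\frac12\nt{n}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:freq}. We will use the consequences
\begin{equation}\label{sizes}
 q=P^{O(1/A)},\quad q^{1/A}\le D\le q^{O(1/A)},\quad |k_{j+1}|^\sigma=q^{0.9+O(1/A)},\quad |k_{j+2}|^\sigma=P^{0.9+O(1/A)}.
\end{equation}
Also $|k_j|,|k_{j+1}|,|k_{j+2}|\le D$.

\subsection{The random operator}
Let $\xi_M,\xi_M',\zeta_l,\zeta_l'$ be independent and uniform on $[-1,1]$. Define
\begin{align*}
 h(\theta)&=\theta+\eta\sum_{M\ge1}M^{-s-2}(\xi_M\cos2\pi M\theta+\xi_M'\sin2\pi M\theta),\\
 p(x)&=\eta\sum_{l\in\Z^3}\alpha_l(\zeta_l\cos2\pi l\cdot x+\zeta_l'\sin2\pi l\cdot x).
\end{align*}
Here $\alpha_l=\jb{l}^{-r}$, except that $\alpha_l=\jb{l}^{-\sigma}$ for $l=k_{j_0+1},k_{j_0+2},k_{j_0+3}$. We first fix $\eta>0$ small in terms of $A$, and then take $j_0$ large.

Let $f=-\cot\pi h$ and $H(\theta)=f_\theta+p$. A translation of $\theta$ and a shift of the energy restore the normalizations $h(0)=0$ and $\phi(0)=0$, so we ignore them. The hopping satisfies \eqref{hop} with a constant depending on $j_0$, whereas
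\[
 \|h-\mathrm{id}\|_{C^s}+\|p\|_{C^\sigma}\le C\eta
\]
uniformly in $j_0$. Since $s\ge s(3,\sigma')$, Lemma \ref{lem:prop} and Proposition \ref{prop:rank} apply uniformly, with $4$ or $\sigma'$ in place of $r$.

Fix $E\in[-1,1]$ and $g=g_E$. All estimates will be uniform in $E$. Write $\cK_M(x)=\cK_x(M,0)$. For $h=\mathrm{id}$ we have $\cK_0=1$ and $\cK_1=\e(g(\cdot+\om))$. For small $\eta$ we can therefore define real functions $\beta$, close to $0$, and $\gamma$, close to $g(\cdot+\om)$, by
\[
 b=\exp\beta=\cK_0^{1/2},\qquad \cK_1(x)=b(x)b(x+\om)\e(\gamma(x)).
\]
Then \eqref{cocycle} holds, and
\begin{equation}\label{KM}
 \cK_M(x)=b(x)b(x+M\om)\,\e(S_M\gamma(x)),\qquad |\hat\cK_{-M}(k)|=|\hat\cK_M(-k)|.
\end{equation}
By Lemma \ref{lem:prop}(2), $\|\beta\|_{C^\sigma}+\|\gamma\|_{C^\sigma}\le C$. By Lemma \ref{lem:prop}(1), $\beta$ and $\gamma$ have bounded first and second derivatives in $(h,p)$, as maps
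\begin{equation}\label{smoothdep}
 C^{s(3,4)}\times\cB_4\to\cB_4\qquad\text{and}\qquad C^s\times\cB_{\sigma'}\to\cB_{\sigma'}.
\end{equation}

\begin{lemma}[First variation]\label{lem:var}
Let a dot denote the derivative with respect to one of the random variables, and write $\dot h=\sum_m\dot h_m\e(m\theta)$. Then
\[
 \dot\gamma=b^2\dot g-\sum_m\dot h_m\cK_m+F-F(\cdot+\om),\qquad\|F\|_{C^4}\le C.
\]
\end{lemma}

\begin{proof}
On sequences, let $\dot g$ act by multiplication by $\dot g(x+m\om)$, and let $(\dot h\psi)(m)=\sum_n\dot h_n\psi(m+n)$. Then $\dot\cU=2\pi i(\dot h\,\cU-\cU\dot g)$. Differentiating $\cU_x\psi_x=\psi_x$, we find that $\varphi_x=\dot\psi_x-2\pi i\dot g\psi_x$ solves
\[
 (1-\cU_x)\varphi_x=2\pi i(\dot h-\dot g)\psi_x.
\]
For $j=-1,0$ put $F_j(x)=(2\pi i)^{-1}\langle\psi_x,[\Pi_j,\cU_x]\varphi_x\rangle$. By \eqref{cocycle}, the $C^4$ norms of $\psi_x(m)$ and $\varphi_x(m)$ are $O(\jb{m}^5)$. So the sums converge absolutely and $\|F_j\|_{C^4}\le C$. Since $\cU_x^*\psi_x=\psi_x$,
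\[
 F_0-F_{-1}=(2\pi i)^{-1}\overline{\psi_x(0)}\,\bigl((\cU_x-1)\varphi_x\bigr)(0)=b^2\dot g-\sum_m\dot h_m\cK_m.
\]
On the other hand, $\psi_x(m+1)=\e(\gamma(x))\psi_{x+\om}(m)$ implies
\[
 \varphi_x(m+1)=\e(\gamma(x))\bigl(\varphi_{x+\om}(m)+2\pi i\dot\gamma(x)\psi_{x+\om}(m)\bigr).
\]
As $\langle\psi_x,[\Pi_0,\cU_x]\psi_x\rangle=\langle\psi_x,J_x\psi_x\rangle=1$, this gives $F_0(x)=F_{-1}(x+\om)+\dot\gamma(x)$. Take $F=F_{-1}$.
\end{proof}

\subsection{The induction assertion}
Define the functions
\[
 \Phi_j(y)=\sum_{m\ne0}\hat\gamma(mk_j)\,\e(my),\qquad y\in\T.
\]
From $|\hat\gamma(n)|\le C\jb{n}^{-\sigma}$ and \eqref{sizes},
\begin{equation}\label{upper}
 \|\Phi_{j+1}\|_{C^{\sigma-2}}\le q_j^{-0.89}.
\end{equation}
Let $G_j$ be the event that
\[
 |\Phi_{j+1}'(y)|\ge q_j^{-0.92}\quad\text{on a set of $y$ of measure at least }1/2.
\]

\begin{proposition}\label{prop:induction}
The probability of $\bigcap_{j\ge j_0}G_j$ tends to $1$ as $j_0\to\infty$, uniformly in $E\in[-1,1]$.
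\end{proposition}

The proof uses two elementary lemmas, proved in Appendix \ref{app:est}.

\begin{lemma}\label{lem:low}
Let $\varphi$ be a real trigonometric polynomial on $\T$ of degree at most $D$, where $D\ge1$. There is an integer $|a|\le D$ with
\[
 \Bigl|\int\e(\varphi(y)-ay)\,dy\Bigr|\ge cD^{-1/2}(1+\|\varphi'\|_\infty)^{-2}.
\]
\end{lemma}

\begin{lemma}\label{lem:anti}
If $F\in C^2([-1,1];\mathbb C)$, $|F''|\le K$ and $0<\kappa\le K$, then the set $\{|F|\le\epsilon,\ |F'|\ge\kappa\}$ has measure at most $C\epsilon K\kappa^{-2}$.
\end{lemma}

\subsection{The induction step}
Fix $j\ge j_0$, and write
\[
 \Phi=\Phi_{j+1},\qquad k=k_{j+4},\qquad y=k_{j+1}\cdot x,\qquad y_1=k_j\cdot x,\qquad y_2=k_{j+2}\cdot x.
\]
The map $x\mapsto(y,y_1,y_2)$ preserves Haar measure on $\T^3$, and $k\cdot x=y_1-Py$. Decompose
\begin{equation}\label{decomp}
 \gamma=\hat\gamma(0)+\Phi(y)+\gamma_1(y,y_1)+\gamma_2(y,y_2)+\gamma_3(x).
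\end{equation}
In the notation of Lemma \ref{lem:freq}(3), $\gamma_1$ contains the modes $|n|\le D$ with $n_0\ne0=n_2$, and $\gamma_2$ contains those with $n_0=0\ne n_2$. All remaining modes are in $\gamma_3$.

For admissible $M$, let $\varphi_0(y)$, $\varphi_1(y,y_1)$ and $\varphi_2(y,y_2)$ be the Birkhoff sums $S_M$ of $\Phi$, $\gamma_1$ and $\gamma_2$. Then $\varphi_0(y)=\sum_{0\le m<M}\Phi(y+m\delta_{j+1})$, and $\varphi_1,\varphi_2$ have degree at most $D$ in each variable. The operator $S_M$ multiplies the mode $n$ by at most $\min(M,\nt{n}^{-1})$. Lemma \ref{lem:freq}(3) and \eqref{sizes} therefore give
\begin{equation}\label{pieces}
 \begin{gathered}
 \|\varphi_1\|_{C^2}\le Cq,\qquad \|\varphi_2\|_{C^2}\le CM|k_{j+2}|^{5-\sigma}\le P^{0.11},\\
 \|S_M\gamma_3\|_{C^{\sigma'}}\le C\bigl(MD^{3+\sigma'-\sigma}+D+q|k_{j+2}|^{3+\sigma'-\sigma}\bigr)\le CD.
 \end{gathered}
\end{equation}
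The three terms in the last line come from $|n|>D$, from $\nt{n}\ge1/D$, and from $n_0n_2\ne0$.

The next lemma shows that $\cK_M$ has Fourier mass near $k$ or $-k$, and almost none at their higher multiples.

\begin{lemma}\label{lem:reach}
On $G_j$ there are an admissible $M$, a vector $k^*\in\{k,-k\}$ and a function $X$ with $\|X\|_{C^{\sigma'}}\le P$ such that
\begin{gather}
 \Bigl|\int\cK_M(x)X(x)\e(-k^*\cdot x)\,dx\Bigr|\ge P^{-1},\label{reach}\\
 |\hat\cK_M(mk)|\le|m|^{-3}P^{-A^2/2}\qquad(|m|\ge2).\label{noreach}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Choice of $M$.} Let $\mu=\|\Phi'\|_\infty$, so that $q^{-0.92}\le\mu\le q^{-0.89}$. Interpolation with \eqref{upper} gives
\[
 \|\Phi\|_{C^4}\le C\mu^{1-3/(\sigma-3)}\le\mu D^{1/2}.
\]
Since $\Phi'$ has a zero, the mean value theorem provides $y_0$ with $|\Phi'(y_0)|\ge0.9\mu$ and $|\Phi''(y_0)|\ge0.1\mu$. Let $\varsigma$ be the sign of $\Phi'(y_0)$, and put $k^*=-\varsigma k$. Choose $M\equiv1\pmod q$ with $|M\Phi'(y_0)-\varsigma P|\le q$. Then $M$ is admissible, $M\mu\le1.2P$ and $M\delta_{j+1}\le Cq^{-0.08}$.

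\emph{Proof of \eqref{noreach}.} By Lemma \ref{lem:freq}(2), there is $v\in\R^3$ with $|v|\le C$, $k_{j+1}\cdot v=1$ and $k_j\cdot v=k_{j+2}\cdot v=0$. By \eqref{pieces}, $|\partial_vS_M\gamma|\le1.3P$, while $\partial_v(mk\cdot x)=-mP$. For $|m|\ge2$, the derivative along $v$ of the phase $S_M\gamma-mk\cdot x$ thus has modulus at least $|m|P/4$. Its derivatives of order $2,\dots,\sigma$ are $O(M)$. Using \eqref{KM} and integrating by parts $\sigma-1$ times, we get
\[
 |\hat\cK_M(mk)|\le C\bigl(M/(|m|P^2)\bigr)^{\sigma-1}\le|m|^{-3}P^{-A^2/2}.
\]

\emph{Proof of \eqref{reach}.} For $|y-y_0|\le2/D$ we have $\varphi_0''(y)=M\Phi''(y_0)(1+o(1))$, and this has modulus at least $P/20$. Also
\[
 \varphi_0'(y_0)-\varsigma P=O(q+PD^{1/2}q^{-0.08})=o(P/D).
\]
So $\varphi_0(y)-\varsigma Py$ has a critical point $y_*=y_0+o(1/D)$. By Lemma \ref{lem:low} and \eqref{pieces}, there are integers $|a_1|,|a_2|\le D$ for which
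\[
 B(y)=\prod_{i=1,2}\int\e(\varphi_i(y,y_i)-a_iy_i)\,dy_i
\]
satisfies $|B(y_*)|\ge P^{-0.23}$ and $\|B\|_{C^2}\le CP^{0.22}$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and put
\[
 X(x)=\frac{\e(-S_M\gamma_3(x))}{b(x)b(x+M\om)}\,\chi(D(y-y_*))\,\e\bigl(-(a_1+\varsigma)y_1-a_2y_2\bigr).
\]
Each derivative in $x$ costs at most $CD^2$, so $\|X\|_{C^{\sigma'}}\le CD^{2\sigma'}\le P$. Up to a unimodular factor, the integral in \eqref{reach} equals
\[
 \int\chi(D(y-y_*))\,B(y)\,\e(\varphi_0(y)-\varsigma Py)\,dy.
\]
Substitute $t=D(y-y_*)$, and let $\lambda=|\varphi_0''(y_*)|D^{-2}=P^{1+O(1/A)}$. After subtracting a constant, the phase divided by $\lambda$ is bounded in $C^4[-1,1]$, is critical at $0$, and has second derivative $\pm1+o(1)$. For such phases and amplitudes $a\in C^2_c(-1,1)$, the stationary phase formula \cite[Theorem 7.7.5]{Hor} gives a main term of modulus $\lambda^{-1/2}|a(0)|$ and a uniform error $O(\lambda^{-1}\|a\|_{C^2})$. The integral therefore has modulus at least
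\[
 D^{-1}\bigl(\lambda^{-1/2}P^{-0.23}-C\lambda^{-1}P^{0.22}\bigr)\ge P^{-1}.\qedhere
\]
\end{proof}

A variation of the hopping moves this mass exactly onto $k^*$.

\begin{lemma}\label{lem:smear}
With $M$ and $k^*$ as in Lemma \ref{lem:reach}, there is a variable $\zeta\in\{\zeta_l,\zeta_l':|l|\le D^{30}\}$ such that $|\partial_\zeta\hat\cK_M(k^*)|\ge P^{-241A}$.
\end{lemma}

\begin{proof}
Extend derivatives with respect to $p$ complex-linearly. By \eqref{KM}, the derivative of $\cK_M$ in a direction $\dot p$ is $\cK_M\,\cL\dot p$, where
\[
 \cL\dot p=2\pi iS_M\dot\gamma+\dot\beta+\dot\beta(\cdot+M\om).
\]
By \eqref{smoothdep}, the operator $\dot p\mapsto\dot\beta$ on $\cB_{\sigma'}$ has norm $O(\eta)$. The operator $\dot p\mapsto\dot\gamma$ is $O(\eta)$-close to $\dot p\mapsto-\dot p(\cdot+\om)/(\pi(1+E^2))$.

By Lemma \ref{lem:freq}(4), the Fourier multiplier of $S_M$ has modulus at least $1/\pi$ for $|n|\le D^{30}$. Replace it by $1$ for $|n|>D^{30}$, and let $\tilde\cL$ be the resulting modification of $\cL$. If $\eta$ is small in terms of $A$, then $\tilde\cL$ is invertible on $\cB_{\sigma'}$, with an inverse bounded independently of $M$ and $j$.

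Let $\dot p=\tilde\cL^{-1}X$, so that $[\dot p]_{\sigma'}\le CP$, and let $\dot p_0$ be its truncation to $|l|\le D^{30}$. Using \eqref{smoothdep} in $\cB_4$ for the tail, we obtain
\[
 \|\cL\dot p_0-X\|_\infty\le\|\cL(\dot p_0-\dot p)\|_\infty+\|(\cL-\tilde\cL)\dot p\|_\infty\le CMPD^{30(4-\sigma')}\le P^{-2}.
\]
By \eqref{reach}, the derivative of $\hat\cK_M(k^*)$ in the direction $\dot p_0$ has modulus at least $1/(2P)$. The Fourier coefficients of $\dot p_0$ have $\ell^1$ norm at most $CP$. So the derivative in one of the directions $\cos2\pi l\cdot x$, $\sin2\pi l\cdot x$, $|l|\le D^{30}$, has modulus at least $cP^{-2}$. Finally, $\alpha_l\ge cD^{-30r}=cP^{-240A}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:induction}]
\emph{From $G_j$ to $G_{j+3}$.} For admissible $M$, \eqref{KM} and \eqref{smoothdep} give $|\partial_\zeta^2\hat\cK_M(\pm k)|\le CM^2\le P^3$. Apply Lemma \ref{lem:anti} in the variable $\zeta$ with the others fixed, and sum over the at most $P^3$ choices of $(M,k^*,\zeta)$. Outside an event of probability $P^{-2}$, the conclusion of Lemma \ref{lem:smear} forces
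\begin{equation}\label{hit}
 |\hat\cK_M(k^*)|\ge P^{-500A}.
\end{equation}

Suppose that \eqref{hit} and \eqref{noreach} hold. By Lemma \ref{lem:var}, the derivatives of $\gamma$ with respect to $\xi_M$ and $\xi_M'$ are
\[
 -\eta M^{-s-2}\,\frac{\cK_M+\cK_{-M}}2\qquad\text{and}\qquad-\eta M^{-s-2}\,\frac{\cK_M-\cK_{-M}}{2i},
\]
up to coboundaries. The Fourier coefficient of such a coboundary at $mk$ is at most $C|m|^{-3}\delta_{j+4}\le C|m|^{-3}P^{-A^3}$. Hence for one $\xi\in\{\xi_M,\xi_M'\}$,
\[
 \partial_\xi\Phi_{j+4}'(y)=\eta M^{-s-2}\bigl(c_1\cos2\pi(y-\bar y)+O(P^{-A^2/2})\bigr),\qquad c_1\ge P^{-500A},
\]
with some $\bar y$. In particular,
\[
 |\partial_\xi\Phi_{j+4}'(y)|\ge\kappa:=P^{-0.9A^2-600A}
\]
on a set of $y$ of measure at least $0.9$.

For every realization, \eqref{smoothdep} gives $|\partial_\xi^2\Phi_{j+4}'|\le CM^{2s(3,4)-2s}\le\kappa$. By Lemma \ref{lem:anti} and Fubini's theorem, for fixed $M$ and $\xi$ the expected measure of
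\[
 \bigl\{y:\ |\Phi_{j+4}'(y)|<q_{j+3}^{-0.92},\ |\partial_\xi\Phi_{j+4}'(y)|\ge\kappa\bigr\}
\]
is at most $Cq_{j+3}^{-0.92}/\kappa\le CP^{-0.02A^2+600A}$. If $G_{j+3}$ fails in the situation above, one of these sets has measure at least $0.4$. Markov's inequality and a sum over $M$ and $\xi$ give
\begin{equation}\label{step}
 \mathbb P(G_j\setminus G_{j+3})\le P_j^{-1},\qquad j\ge j_0.
\end{equation}

\emph{The first three events.} Let $j_0\le j\le j_0+2$, $l=k_{j+1}$ and $\zeta=\zeta_l$. Then $b^2\partial_\zeta g=-\eta\alpha_l\,u(x)\cos2\pi l\cdot x$, where $u=b^2/(\pi(1+(E-p)^2))$ is bounded below and bounded in $C^\sigma$. Since $\alpha_l=q_j^{-0.9+O(1/A)}$ and $\delta_{j+1}=o(\alpha_l)$, Lemma \ref{lem:var} gives
\[
 \partial_\zeta\Phi_{j+1}'(y)=2\pi\eta\alpha_l\bigl(\hat u(0)\sin2\pi y+o(1)\bigr).
\]
Also $|\partial_\zeta^2\Phi_{j+1}'|\le C\alpha_l^2|l|^8$ by \eqref{smoothdep}. The preceding argument with $\kappa=q_j^{-0.91}$ shows that $G_j$ fails with probability at most $Cq_j^{-0.01}$. Together with \eqref{step}, this proves the proposition.
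\end{proof}

\subsection{Completion of the proof}

\begin{lemma}\label{lem:noeig}
If $G_j$ holds at the energy $E$ for all $j\ge j_0$, then $E$ is not an eigenvalue of $H(\theta)$ for any $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Suppose that it is, and take $w$ from \eqref{equiv}. For almost every $x$, the sequence $\e(m\theta)w(x+m\om)$ is $O(\jb{m})$ and is fixed by $\cU_x$. By Proposition \ref{prop:rank} it equals $v(x)\psi_x$, where $v=w/b$. At $m=1$ this reads $\e(\theta)v(x+\om)=\e(\gamma(x))v(x)$. So $|v|$ is constant, and $\e(S_q\gamma)=\e(q\theta)v(\cdot+q\om)/v$. Since $q_j\om\to0$ in $\T^3$ by Lemma \ref{lem:freq}(1),
\begin{equation}\label{toone}
 \Bigl|\int\e(S_{q_j}\gamma)\Bigr|\longrightarrow1.
\end{equation}

We now compute $S_q\gamma$ for $q=q_j$. By Lemma \ref{lem:freq}(1), the modes with $|n|\le D$ and $\nt{n}\ge\delta_j/2$ contribute $O(qD^2/P)$. Those with $|n|>D$ contribute $O(qD^{3-\sigma})$, and $\gamma_2$ contributes $O(q|k_{j+2}|^{3-\sigma})$. Also $S_q\Phi=q\Phi+O(q^2\delta_{j+1})$. Hence, uniformly in $x$,
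\[
 S_q\gamma=q\hat\gamma(0)+q\Phi(y)+o(1).
\]

Divide $\T$ into intervals $I$ of length $\asymp q^{-0.05}$. If $I$ meets the set in the definition of $G_j$, then $|\Phi'|\ge q^{-0.92}/2$ on $I$, by \eqref{upper}. Integration by parts then gives
\[
 \Bigl|\int_I\e(q\Phi)\Bigr|\le C\bigl(q^{-0.08}+|I|q^{0.11-0.16}\bigr)=o(|I|).
\]
Such intervals cover at least half of $\T$. So $|\int\e(q\Phi)|\le1/2+o(1)$, contradicting \eqref{toone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\mathcal N$ be the average over $\theta\in[0,1]$ of the spectral measure of $H(\theta)$ at $e_0$. For $|\operatorname{Re}z|\le2$ and $-1/2\le\operatorname{Im}z<0$ we have $\|W_z\|_\infty<1$, and \eqref{cayley} gives
\[
 (z-H(\theta))^{-1}=(z-p-i)^{-1}\sum_{t\ge0}\bigl((V_\theta W_z)^t-(V_\theta W_z)^{t+1}W_z^{-1}\bigr).
\]
By \eqref{duality}, the $\theta$-average of $(V_\theta W_z)^t$ is multiplication by $\cU_x^t(0,0)$, which is $O(\jb{t}^{-6})$ by Lemma \ref{lem:prop}. So the averaged resolvent is bounded, and $\mathcal N$ has density at most $C$ on $[-1,1]$.

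On a set of phases of measure at least $c$ we have $|f(\theta)|\le1/4$, and hence $\|H(\theta)e_0\|\le1/2$. Chebyshev's inequality gives $\mathcal N([-1,1])\ge3c/4$. Neither $c$ nor $C$ depends on $j_0$ or on the realization.

Let $\mathcal E\subset[-1,1]$ be the Borel set of energies at which all the events $G_j$, $j\ge j_0$, hold. By Proposition \ref{prop:induction} and Fubini's theorem, for large $j_0$ some realization has $|[-1,1]\setminus\mathcal E|<c/(2C)$. Then $\mathcal N(\mathcal E)>0$. The set of phases with $\mathbf 1_{\mathcal E}(H(\theta))\ne0$ thus has positive measure. It is invariant under translation by the $\om_i$, so it has full measure. By Lemma \ref{lem:noeig}, the range of $\mathbf 1_{\mathcal E}(H(\theta))$ lies in the continuous subspace.
\end{proof}

\appendix

\section{Elementary estimates}\label{app:est}

\begin{proof}[Proof of Lemma \ref{lem:power}]
Tile $\Z^d$ by cubes of side $\ell$, with coordinate projections $\chi_i$, $i\in\Z^d$. Put
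\[
 \mathsf N(\cM)=\sup_{i,j}\jb{i-j}^r\|\chi_i\cM\chi_j\|_{\rm op}.
\]
Then $\mathsf N(\cM\cM')\le C\mathsf N(\cM)\mathsf N(\cM')$ and $[\cM]_r\le C\ell^r\mathsf N(\cM)$. Write $\cM=B+R$, where $B$ retains the entries with $|m-n|\le\ell$. The Schur test gives $\|R\|_{\rm op}+\mathsf N(R)\le C\ell^{d-r}$.

Let $\ell$ be the least integer with $\ell^{r-d}\ge C_1t^{r+1}$, where $C_1$ is large. Then $\|B\|_{\rm op}\le1+1/t$. Since $B$ connects only neighboring cubes, $\mathsf N(B^j)\le Ct^r$ for $0\le j\le t$. The identity $\cM^j=B^j+\sum_{0\le i<j}\cM^iRB^{j-1-i}$ yields
\[
 \max_{j\le t}\mathsf N(\cM^j)\le Ct^r+\tfrac12\max_{j\le t}\mathsf N(\cM^j).
\]
Hence $[\cM^t]_r\le C\ell^rt^r\le Ct^\nu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:low}]
Let $F=\e(\varphi)$, $\Lambda=1+2\pi\|\varphi'\|_\infty$ and $\epsilon^2=\sum_{|a|\le D}|\hat F(a)|^2$. Let $\mathsf P$ project onto the positive frequencies, and put $F_+=\mathsf PF$ and $F_-=F-F_+$. Then
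\[
 (F_+\bar F)'=2\pi i\bar F\,[\mathsf P,\varphi']F.
\]
The commutator annihilates the frequencies $|a|>D$, so this function has $L^2$ norm at most $2\Lambda\epsilon$. The mean of $F_+\bar F$ is $\|F_+\|_2^2$, and its variance is $\|F_+\|_2^2\|F_-\|_2^2$. By the Poincar\'e inequality, $\min_\pm\|F_\pm\|_2\le2\Lambda\epsilon$.

Since $\sum_aa|\hat F(a)|^2=\int\varphi'=0$, the positive and negative frequencies contribute equally to $\sum_a|a||\hat F(a)|^2$. The Cauchy--Schwarz inequality gives
\[
 1-\epsilon^2\le\sum_a|a||\hat F(a)|^2\le2\Lambda\min_\pm\|F_\pm\|_2\le4\Lambda^2\epsilon.
\]
Thus $\epsilon\ge1/(5\Lambda^2)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anti}]
Divide $[-1,1]$ into $O(K/\kappa)$ intervals of length at most $\kappa/(4K)$. On an interval that meets the set, the real or the imaginary part of $F'$ has modulus at least $\kappa/4$ throughout. Such an interval contributes at most $8\epsilon/\kappa$.
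\end{proof}

\section{Construction of the frequency}\label{app:freq}

\begin{proof}[Proof of Lemma \ref{lem:freq}]
\emph{Definition.} Let $\bk_1,\bk_2,\bk_3,\bk_0$ be the standard basis of $\Z^4$, in this order, and put $\bk_{j+4}=\bk_j-P_j\bk_{j+1}$. Any four consecutive vectors form a basis of $\Z^4$. Let $k_j$ consist of the first three coordinates of $\bk_j$.

The closed cones $\{\bv:\bk_i\cdot\bv\ge0,\ j\le i\le j+3\}$ decrease with $j$, so they contain a common $\bv\ne0$. The numbers $\delta_j=\bk_j\cdot\bv\ge0$ satisfy $\delta_j=P_j\delta_{j+1}+\delta_{j+4}$. If one of them vanished, so would all later ones, forcing $\bv=0$. Normalize $\delta_0=1$, so that $\bv=(\om,1)$. Since $P_j\le\delta_j/\delta_{j+1}\le P_j+1$, we have $\delta_j^{-1}\asymp Q_j:=P_0\cdots P_{j-1}$.

Define $R_0=\dots=R_3=1$ and $R_{j+4}=P_jR_{j+1}$. This sequence is nondecreasing and $R_jR_{j+1}R_{j+2}=Q_{j-1}$. Because $\sum P_j^{-1}<\infty$, we have $|\bk_j|\le CR_j$.

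\emph{Expansion in a basis.} By Cramer's rule, the coefficients of $\bn\in\Z^4$ in the basis $\bk_{j-1},\dots,\bk_{j+2}$ are $O(Q_{j-1}|\bn|)$. Let $\pi_j(\bn)$ be the coefficient of $\bk_j$ in the basis $\bk_j,\dots,\bk_{j+3}$. Substituting $\bk_{j-1}=P_{j-1}\bk_j+\bk_{j+3}$, we get
\begin{equation}\label{expansion}
 |\pi_j(\bn)|\le CQ_j|\bn|,\qquad\bn\cdot\bv=\pi_j(\bn)\delta_j+O(Q_{j-1}|\bn|\delta_{j+1}).
\end{equation}
In particular, for large $j$,
\begin{equation}\label{gap}
 |\bn|\le P_j^{1/2},\quad\pi_j(\bn)\ne0\quad\Longrightarrow\quad|\bn\cdot\bv|\ge\delta_j/2.
\end{equation}
If $\bn\ne0$, then one of $\pi_j(\bn),\dots,\pi_{j+3}(\bn)$ is nonzero, so $\bn\cdot\bv\ne0$. For $P_{j-1}^{1/2}<|\bn|\le P_j^{1/2}$ and large $j$, \eqref{gap} gives $|\bn\cdot\bv|\ge\delta_{j+3}/2\ge c|\bn|^{-3A^3}$. Thus $\om\in\dc_\tau$.

\emph{Assertions \textup{(1)--(3)}.} Put $q_j=\pi_j(\bk_0)$. By \eqref{expansion},
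\begin{equation}\label{qdelta}
 q_j\delta_j=1+O(Q_{j-1}\delta_{j+1}).
\end{equation}
So $q_j\asymp Q_j$. Multiply the identity in \eqref{expansion} by $q_j$, and use \eqref{qdelta} and $Q_{j-1}=o(D)$. This gives (1).

By Cramer's rule, $|\det(k_j,k_{j+1},k_{j+2})|=q_{j-1}\asymp R_jR_{j+1}R_{j+2}$. This gives (2), and also $|k_j|\asymp R_j$, which is the asserted size of $k_j$.

Let $0<|n|\le D^{30}$, and lift $n$ to $\bn\in\Z^4$ with $|\bn\cdot\bv|=\nt{n}$. Then $|\bn|\le P_{j-1}^{1/2}$. If $\pi_{j-1}(\bn)\ne0$, then $\nt{n}\ge\delta_{j-1}/2\ge1/D$ by \eqref{gap}. Otherwise $n=\sum_{i=0}^2n_ik_{j+i}$. For $n$ of this form, (2) gives $|n_i||k_{j+i}|\le C|n|$, and $\nt{n}=|\sum_in_i\delta_{j+i}|$. The first nonzero term of this sum dominates it. This proves (3).

\emph{Assertion \textup{(4)}.} By (1), $\nt{(M-1)n}\le2D^{31}q^{-0.08}=o(1/D)$. This settles the case $\nt{n}\ge1/D$.

Now let $n=\sum_in_ik_{j+i}$. Since $M\equiv1\pmod q$, \eqref{qdelta} gives $M\delta_j\equiv\delta_j(1+o(1))\pmod1$. Therefore
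\[
 Mn\cdot\om\equiv n_0\delta_j(1+o(1))+n_1M\delta_{j+1}+n_2M\delta_{j+2}\pmod1.
\]
Here $cq^{-0.2}\le M\delta_{j+1}\le Cq^{-0.08}$ and $D^{30}M\delta_{j+2}=o(\delta_j)$, so all three terms are $o(1)$. If $n_1\ne0$, the middle term dominates, and it is much larger than $\nt{n}\le CD^{30}/q$. If $n_1=0\ne n_0$, the first term dominates, and $\nt{Mn}=\nt{n}(1+o(1))$. If $n_0=n_1=0$, then $\nt{Mn}=M\nt{n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABJ} J. Asch, O. Bourget and A. Joye, \emph{Engineering stable quantum currents at bulk boundaries}, arXiv:1906.08181.

\bibitem{ASS} J. Avron, R. Seiler and B. Simon, \emph{The index of a pair of projections}, J. Funct. Anal. \textbf{120} (1994), 220--237.

\bibitem{BLS} J. Bellissard, R. Lima and E. Scoppola, \emph{Localization in $\nu$-dimensional incommensurate structures}, Comm. Math. Phys. \textbf{88} (1983), 465--477.

\bibitem{Cao} H. Cao, \emph{Arithmetic localization for quasiperiodic long-range operators with monotone potentials}, arXiv:2610.39448.

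\bibitem{CSW} H. Cao, Y. Shi and P. Wang, \emph{Localization for Lipschitz monotone quasi-periodic operators with power-law hopping}, arXiv:2611.17799.

\bibitem{CSZ} H. Cao, Y. Shi and Z. Zhang, \emph{Localization for Lipschitz monotone quasi-periodic Schr\"odinger operators on $\Z^d$ via Rellich functions analysis}, Comm. Math. Phys. (2025).

\bibitem{CNW} J. Chover, P. Ney and S. Wainger, \emph{Functions of probability measures}, J. Analyse Math. \textbf{26} (1973), 255--302.

\bibitem{FP} A. Figotin and L. Pastur, \emph{An exactly solvable model of a multidimensional incommensurate structure}, Comm. Math. Phys. \textbf{95} (1984), 401--425.

\bibitem{GFP} D. Grempel, S. Fishman and R. Prange, \emph{Localization in an incommensurate potential: an exactly solvable model}, Phys. Rev. Lett. \textbf{49} (1982), 833--836.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

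\bibitem{JK16} S. Jitomirskaya and I. Kachkovskiy, \emph{$L^2$-reducibility and localization for quasiperiodic operators}, Math. Res. Lett. \textbf{23} (2016), 431--444.

\bibitem{JK19} S. Jitomirskaya and I. Kachkovskiy, \emph{All couplings localization for quasiperiodic operators with monotone potentials}, J. Eur. Math. Soc. \textbf{21} (2019), 777--795.

\bibitem{JK24} S. Jitomirskaya and I. Kachkovskiy, \emph{Sharp arithmetic localization for quasiperiodic operators with monotone potentials}, arXiv:2407.00703.

\bibitem{JL} S. Jitomirskaya and W. Liu, \emph{Arithmetic spectral transitions for the Maryland model}, Comm. Pure Appl. Math. \textbf{70} (2017), 1025--1051.

\bibitem{Kach} I. Kachkovskiy, \emph{Localization for quasiperiodic operators with unbounded monotone potentials}, J. Funct. Anal. \textbf{277} (2019), 3467--3490.

\bibitem{KPS22} I. Kachkovskiy, L. Parnovski and R. Shterenberg, \emph{Convergence of perturbation series for unbounded monotone quasiperiodic operators}, Adv. Math. \textbf{409} (2022).

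\bibitem{KPS25} I. Kachkovskiy, L. Parnovski and R. Shterenberg, \emph{Perturbative diagonalization and spectral gaps of quasiperiodic operators on $\ell^2(\Z^d)$ with monotone potentials}, Comm. Math. Phys. (2025); arXiv:2408.05650.

\bibitem{Shi} Y. Shi, \emph{Localization for almost-periodic operators with power-law long-range hopping: a Nash--Moser iteration type reducibility approach}, Comm. Math. Phys. (2023); arXiv:2201.07405.

\bibitem{SW} Y. Shi and L. Wen, \emph{Diagonalization in a quantum kicked rotor model with non-analytic potential}, arXiv:2310.10514.

\bibitem{SS} C. E. Shin and Q. Sun, \emph{Polynomial control on stability, inversion and powers of matrices on simple graphs}, J. Funct. Anal. \textbf{276} (2019), 148--182.

\bibitem{Simon} B. Simon, \emph{Almost periodic Schr\"odinger operators IV. The Maryland model}, Ann. Physics \textbf{159} (1985), 157--183.

\end{thebibliography}

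\end{document}
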